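# Discrete linear Weingarten surfaces by incidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstall, Hertrich-Jeromin and Rossman characterized non-tubular discrete linear Weingarten surfaces in space forms by a Königs dual pair of sphere congruences in linear sphere complexes. We deduce their theorem from one observation: on each face, the linear Weingarten equation says that four spheres are coplanar. The Calapso deformation and the Lawson transformation are then obtained from one identity for null vectors in a Clifford algebra, without Moutard lifts, cross ratios or the theory of isothermic nets.

**MSC 2020.** *53A70*, 53A10, 53C42, 53A40

**Keywords.** linear Weingarten net; Lie sphere geometry; mixed area; Königs duality; Ω-net; Calapso deformation; Lawson correspondence.

## 1. Introduction

Mixed areas give a discrete principal net a mean curvature $H$ and a Gauss curvature $K$, cf [2]. The main theorem of Burstall, Hertrich-Jeromin and Rossman [5, Thm 2.8] describes, in terms of Lie sphere geometry, the nets for which $H$ and $K$ satisfy an affine relation. Its application in [5] is a Lawson transformation for these nets [5, Thm 4.1], derived from the Calapso deformation of Ω-nets [5, Thm 3.9]. We shall prove all three theorems from the definitions, see Thms 2.3, 3.3 and 4.1. No result from the literature is used.

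In [5] the characterization is proved by normalizing the dual lifts against the two sphere complexes, under a non-vanishing proviso. A change of basis is then followed through a matrix of mixed areas and a matrix of symmetric products, and a tensor is factorized in two cases. We keep the idea of factorizing a binary quadratic form and replace the other steps by an incidence condition, see Lemma 2.2. This condition does not refer to lifts, so there is nothing to normalize.

The saving is larger for the transformations. The route of [5] passes through the Christoffel formula and Moutard lifts, both imported from the theory of Königs nets. It continues with an edge-labelling, a parametrization of conics by cross ratios and an eigenvector computation on faces. Here the identity (3.1) replaces all of these: applied to edges it gives the connections, and applied to a diagonal it gives their flatness. In later work, [4] derives the transformations of Ω-nets from a general theory of Königs and isothermic nets, [9] uses Moutard lifts and quotes flatness from [5], and [7] quotes the characterization from [5].

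Several ingredients are borrowed.

- The link between vanishing mixed area, duality and constant mean curvature is in [2]. For Euclidean linear Weingarten nets see also [11].
- Our incidence condition resembles the coplanarity of alternate vertices of a cube in a three-dimensional Königs net, cf [3].
- Connections $1+t\tau$ with $\tau_{ij}\tau_{jk}=0$ come from the quaternionic theory of isothermic nets, cf [8] and [10]. Clifford frames for circular nets appear in [1], and the bivector part of our $\tau$ is a closed 1-form of the kind used in [4].
- The gauge family, its real middle member and the conserved quantities are those of [5] and [6].

What we add is the incidence proof, and the observation that the Clifford product of the two dual lifts does all the remaining work.

## 2. Linear Weingarten nets and coplanar spheres

We first fix the setting, which is that of [5]. The inner product $(\cdot,\cdot)$ of $\mathbb R^{4,2}$ is extended complex bilinearly when needed. A *sphere* is a null line and a *contact element* is a totally null 2-plane. The *linear sphere complex* $\mathfrak k\neq0$ consists of the spheres orthogonal to $\mathfrak k$.

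Nets are defined on $\mathbb Z^2$, though any simply connected quad-graph would do. On a face $(ijkl)$ we write $dx_{ij}=x_j-x_i$ for edges and $\delta x_{ik}=x_k-x_i$ for diagonals.

Nets $x,y$ are *edge-parallel* if $dx\wedge dy=0$ on each edge. The alternating sum of these equations around a face reads $\delta x_{ik}\wedge\delta y_{jl}=\delta y_{ik}\wedge\delta x_{jl}$. Hence their *mixed area* is
$$A(x,y)=A(y,x)=\tfrac12\,\delta x_{ik}\wedge\delta y_{jl}.$$
Edge-parallel nets are *Königs dual* if their opposite diagonals are parallel, that is, if $A(x,y)=0$.

A *Legendre map* $f$ assigns contact elements to vertices so that neighbours share one sphere, the *curvature sphere* of the edge. Let $\mathfrak q\perp\mathfrak p$ be non-zero with $(\mathfrak p,\mathfrak p)\ne0$. A *space form projection* of $f$ is a basis $(\mathfrak f_i,\mathfrak t_i)$ of each $f_i$ with
$$(\mathfrak f,\mathfrak q)=(\mathfrak t,\mathfrak p)=-1,\qquad(\mathfrak f,\mathfrak p)=(\mathfrak t,\mathfrak q)=0.\tag{2.1}$$
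Here $\mathfrak f$ is a net of points in a Riemannian or Lorentzian space form of curvature $-(\mathfrak q,\mathfrak q)$, and $\mathfrak t$ gives its tangent planes. By (2.1), a vector of $f_i\cap f_j$ has the same coordinates in both bases. Thus $\mathfrak f$ and $\mathfrak t$ are edge-parallel, and so are any two of their constant linear combinations.

As in [5], $\mathfrak f$ is assumed *regular*: its edges and diagonals are non-null, and its faces are planar with $A(\mathfrak f,\mathfrak f)\neq0$. The curvatures of a face are then defined by
$$A(\mathfrak f,\mathfrak t)=-H\,A(\mathfrak f,\mathfrak f),\qquad A(\mathfrak t,\mathfrak t)=K\,A(\mathfrak f,\mathfrak f).$$

**2.1 Def.** *The pair $(\mathfrak f,\mathfrak t)$ is a non-tubular linear Weingarten net if $\alpha K+2\beta H+\gamma=0$ for real constants with $\beta^2\ne\alpha\gamma$.*

We turn to the proof. Any two different complexes in the (complexified) plane $\langle\mathfrak q,\mathfrak p\rangle$ can be written as
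$$\mathfrak k^\pm=y^\pm\mathfrak q-x^\pm\mathfrak p,\qquad\Delta:=x^+y^--x^-y^+\ne0.$$
By (2.1), each $f_i$ contains exactly one sphere $s_i^\pm=\langle\sigma_i^\pm\rangle$ of the complex $\mathfrak k^\pm$, where
$$\sigma^\pm=x^\pm\mathfrak f+y^\pm\mathfrak t,\qquad(\sigma^\pm,\mathfrak k^\pm)=0,\quad(\sigma^\pm,\mathfrak k^\mp)=\mp\Delta.\tag{2.2}$$
The nets $\sigma^\pm$ are edge-parallel and span $f$. Define $\alpha,\beta,\gamma$ by
$$w(u,v):=(x^+u+y^+v)(x^-u+y^-v)=\gamma u^2-2\beta uv+\alpha v^2,\tag{2.3}$$
so that $4(\beta^2-\alpha\gamma)=\Delta^2$. Bilinearity of $A$ gives
$$\tfrac12\,\delta\sigma^+_{ik}\wedge\delta\sigma^-_{jl}=(\alpha K+2\beta H+\gamma)\,A(\mathfrak f,\mathfrak f).\tag{2.4}$$

Now consider any linear relation
$$c_i\sigma_i^++c_j\sigma_j^-+c_k\sigma_k^++c_l\sigma_l^-=0.$$
Inner products with $\mathfrak k^-$ and $\mathfrak k^+$ give $c_i=-c_k$ and $c_j=-c_l$. So the four vectors are dependent exactly when the two diagonals in (2.4) are. In projective terms:

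**2.2 Lemma.** *The equation $\alpha K+2\beta H+\gamma=0$ holds on a face $(ijkl)$ if and only if the spheres $s_i^+,s_j^-,s_k^+,s_l^-$ are coplanar.*

Given a non-tubular linear Weingarten net, factorize its form as in (2.3). After a change of overall sign if necessary, the factors can be taken real or complex conjugate. They have $\Delta\neq0$, and the nets (2.2) are Königs dual by (2.4).

Conversely, let $f$ be spanned by real or complex conjugate congruences $s^\pm\perp\mathfrak k^\pm$, where $\langle\mathfrak k^+,\mathfrak k^-\rangle=\langle\mathfrak q,\mathfrak p\rangle$. These are the congruences of (2.2). Hence the ratios $x^\pm:y^\pm$ are real or conjugate, and $w$ can be scaled to be real. If any lifts of $s^\pm$ have parallel opposite diagonals, then $s_i^+,s_j^-,s_k^+,s_l^-$ are coplanar. Lemma 2.2 gives the linear Weingarten equation, which is non-tubular because $\Delta\ne0$.

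This establishes [5, Thm 2.8]:

**2.3 Thm.** *Let $(\mathfrak f,\mathfrak t)$ be a space form projection of a Legendre map $f$ with respect to $(\mathfrak q,\mathfrak p)$. The following are equivalent:*

*(i) $(\mathfrak f,\mathfrak t)$ is a non-tubular linear Weingarten net;*

*(ii) $f$ is spanned by real or complex conjugate sphere congruences $s^\pm$ that have Königs dual lifts and lie in different linear sphere complexes $\mathfrak k^\pm$ with $\langle\mathfrak k^+,\mathfrak k^-\rangle=\langle\mathfrak q,\mathfrak p\rangle$.*

The converse used only the diagonals of the given lifts, so their edges need not be assumed parallel. Also, (ii) involves $\mathfrak q$ and $\mathfrak p$ only through their span. Regular parallel nets of a non-tubular linear Weingarten net are therefore linear Weingarten, cf [5, Cor 2.9].

## 3. Ω-nets and their Calapso deformation

We now drop the sphere complexes.

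**3.1 Def.** *An Ω-net is a Legendre map spanned by sphere congruences $s^\pm$ with real or complex conjugate Königs dual lifts $\sigma^\pm$.*

Conjugate pairs are treated directly, so their conversion into real pairs [5, Cor 3.4] is neither needed nor reproved.

We adopt the standing assumptions under which [5, Sect 3] defines the deformation. First, the edges and diagonals of $\sigma^\pm$ are non-null. Thus $d\sigma^+_{ij}=\rho_{ij}\,d\sigma^-_{ij}$ with $\rho_{ij}\neq0$, and the curvature sphere is $\langle\sigma_i^+-\rho_{ij}\sigma_i^-\rangle$. Second, no face is umbilical: its four curvature spheres, or equivalently its four values of $\rho$, are not all equal.

Let $N$ be the 2-dimensional space of constant linear combinations of $\sigma^\pm$. We compute in the complexified Clifford algebra of $\mathbb R^{4,2}$, where vectors multiply by $xy=(x,y)+x\wedge y$. Null vectors square to zero and orthogonal vectors anticommute. For null $x,y$ we have $x(y-x)=xy=-(y-x)y$, that is,
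$$xv=-vy\quad\text{for all } v\in\langle y-x\rangle.\tag{3.1}$$

On an edge, (3.1) gives $\sigma_i\,d\sigma^\pm_{ij}=-d\sigma^\pm_{ij}\,\sigma_j$ for $\sigma=\sigma^+$ and for $\sigma=\sigma^-$, hence for all $\sigma\in N$. In particular, there are two expressions for
$$\tau^\pm_{ij}:=\sigma_i^\pm\,d\sigma^\mp_{ij}=-d\sigma^\mp_{ij}\,\sigma_j^\pm.\tag{3.2}$$
For either sign, any consecutive edges $(ij),(jk)$ with $k=i$ allowed, and any $\sigma\in N$,
$$\tau_{ij}\tau_{jk}=0,\qquad\tau_{ij}+\tau_{ji}=2a_{ij},\qquad\tau_{ij}\sigma_j=\sigma_i\tau_{ij}.\tag{3.3}$$
Indeed, the first product contains the factor $(\sigma_j^\pm)^2=0$. The sum equals $2(\sigma_i^\pm,\sigma_j^\mp)$ and is symmetric in $i,j$, so $a_{ij}:=(\sigma_i^\pm,\sigma_j^\mp)$ is independent of the sign and hence real. Finally, $\tau^\pm_{ij}\sigma_j=-\sigma_i^\pm\sigma_i\,d\sigma^\mp_{ij}=\sigma_i\tau^\pm_{ij}$.

On a face,
$$\begin{aligned}
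\tau^\pm_{ij}+\tau^\pm_{jk}-\tau^\pm_{il}-\tau^\pm_{lk}
&=d\sigma^\pm_{ij}\,d\sigma^\mp_{jk}-d\sigma^\pm_{il}\,d\sigma^\mp_{lk}\\
&=-\bigl(\sigma_i^\pm\,\delta\sigma^\mp_{jl}+\delta\sigma^\mp_{jl}\,\sigma_k^\pm\bigr).
\end{aligned}\tag{3.4}$$
For the first line, note that $\tau^\pm_{ij}+\tau^\pm_{jk}=\sigma_i^\pm\,\delta\sigma^\mp_{ik}+d\sigma^\pm_{ij}\,d\sigma^\mp_{jk}$. For the second, use the first form of (3.2) on the edges leaving $i$ and the second form on those entering $k$.

So far we have only used that $\sigma^\pm$ span contact elements and have non-zero parallel edges. If they are dual, the last expression in (3.4) vanishes by (3.1), applied to the diagonal $(ik)$. Conversely, its bivector part is $\delta\sigma^\pm_{ik}\wedge\delta\sigma^\mp_{jl}$. Hence:

**3.2 Lemma.** *Nets $\sigma^\pm$ that span contact elements and have non-zero parallel edges are Königs dual if and only if (3.4) vanishes on every face.*

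Fix $t\in\mathbb R$ with $ta_{ij}\ne1$ on all edges, and put $G^\pm_{ij}:=1-\frac t2\tau^\pm_{ij}$. By (3.3) and Lemma 3.2, for either sign,
$$G_{ij}G_{ji}=1-ta_{ij},\qquad G_{ij}G_{jk}=G_{il}G_{lk},\qquad G_{ij}\sigma_j-\sigma_iG_{ij}=d\sigma_{ij}.\tag{3.5}$$
The first two equations say that
$$\Gamma^\pm_{ij}x:=G^\pm_{ij}\,x\,(G^\pm_{ij})^{-1}$$
is a flat connection: $\Gamma_{ji}=\Gamma_{ij}^{-1}$ and $\Gamma_{ij}\Gamma_{jk}=\Gamma_{il}\Gamma_{lk}$.

This is the connection of [5, Def 3.6]. Since $G^\pm_{ij}\sigma_j^\pm=\sigma_j^\pm=\sigma_j^\pm G^\pm_{ji}$, the map $\Gamma^\pm_{ij}$ scales $s_j^\pm$ by $(1-ta_{ij})^{-1}$. Reversing the edge shows that it scales $s_i^\pm$ by $1-ta_{ij}$. Vectors orthogonal to both spheres commute with $\tau^\pm_{ij}$ and are fixed. In particular, $\Gamma^\pm_{ij}$ acts on vectors as an isometry.

To compare the two signs, put $\omega:=\sigma^-\sigma^+$. At each vertex, its product with any vector of $f$ vanishes, in either order. By (3.2),
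$$\omega_j-\omega_i=\tau^-_{ij}-\tau^+_{ij},\qquad\omega_i\tau^\pm_{ij}=\tau^\pm_{ij}\omega_j=0,\qquad\text{hence}\quad\omega_i\omega_j=\omega_i^2=0.$$
For any function $g$ on the vertices, $B:=1-\frac t2g\omega$ therefore has inverse $1+\frac t2g\omega$, and
$$G^g_{ij}:=B_iG^-_{ij}B_j^{-1}=G^-_{ij}+\tfrac t2\,d(g\omega)_{ij}.$$
Thus $G^0=G^-$ and $G^1=G^+$, while $G^{1/2}=\frac12(G^++G^-)$ is real. Conjugation by $B$ is the isometry
$$E^gx=x-tg\{(\sigma^+,x)\sigma^--(\sigma^-,x)\sigma^+\},$$
which fixes $f$ pointwise. So $G^g$ induces the flat connection $\Gamma^g_{ij}=E^g_i\,\Gamma^-_{ij}\,(E^g_j)^{-1}$ considered in [5, Cor 3.8].

Composing $\Gamma^-$ along paths yields isometries $T^-_i$ with $T^-_j=T^-_i\Gamma^-_{ij}$, unique up to a constant isometry. Then $T^g:=T^-(E^g)^{-1}$ trivializes $\Gamma^g$ in the same sense, and all the $T^g$ agree on $f$. Choose the constant so that $T:=T^{1/2}$ is real, and set
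$$f(t):=Tf,\qquad\sigma(t):=T\sigma\quad\text{for }\sigma\in N.$$

It remains to see that $f(t)$ is an Ω-net. On a face, write $G=G^-$ and
$$F_i=1,\quad F_j=G_{ij},\quad F_l=G_{il},\quad F_k=G_{ij}G_{jk}=G_{il}G_{lk}.$$
Up to the single isometry $T_i^-$, the four vertices of $\sigma(t)$ are $\tilde\sigma_m=F_m\sigma_mF_m^{-1}$. On each of the edges $(mn)=(ij),(jk),(il),(lk)$, the last equation of (3.5) gives
$$d\tilde\sigma_{mn}=F_m(G_{mn}\sigma_n-\sigma_mG_{mn})F_n^{-1}=F_m\,d\sigma_{mn}\,F_n^{-1}.\tag{3.6}$$

Hence the edges of $\tilde\sigma^\pm$ are invertible, so non-null, and they are parallel with the same ratios $\rho$. This makes $f(t)$ a Legendre map without umbilical faces. By (3.6), the middle expression in (3.4) is merely multiplied on the right by $F_k^{-1}$. It stays zero, so $\sigma^\pm(t)$ are Königs dual. Their diagonals are non-null because
$$(\sigma_i^\pm(t),\sigma_k^\pm(t))=(\Gamma^\pm_{ji}\sigma_i^\pm,\Gamma^\pm_{jk}\sigma_k^\pm)=\frac{(\sigma_i^\pm,\sigma_k^\pm)}{(1-ta_{ij})(1-ta_{jk})}\neq0.$$
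We have arrived at [5, Thm 3.9]:

**3.3 Thm & Def.** *For an Ω-net $f$, all connections $\Gamma^g$ are flat. The Calapso transform $f(t)=T^gf$ is independent of $g$. It is again an Ω-net, with Königs dual lifts $\sigma^\pm(t)=T^g\sigma^\pm$.*

That the congruences $s^\pm$ of an Ω-net are isothermic was not needed, but it can be read off. By (3.3) and Lemma 3.2, the bivector part of $\tau^\pm_{ij}$ is a nowhere zero closed 1-form with values in $s_i^\pm\wedge s_j^\pm$. This is the definition of a Königs net in [4, Sect 3.1], and isothermic nets are Königs nets in a quadric.

## 4. Lawson transformation of linear Weingarten nets

Now suppose that the Ω-net $f$ comes from a non-tubular linear Weingarten net, with $\sigma^\pm$ as in (2.2). To apply Thm 2.3 to $f(t)$ we need its sphere complexes.

For $\mathfrak k=u\mathfrak q+v\mathfrak p$ put
$$z:=\tfrac12\{(\mathfrak k,\sigma^-)\sigma^++(\mathfrak k,\sigma^+)\sigma^-\}\in N,$$
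which is real when $\mathfrak k$ is. As $\mathfrak k$ is orthogonal to all edges, we have $\tau^\pm_{ij}\mathfrak k-\mathfrak k\tau^\pm_{ij}=-2(\mathfrak k,\sigma^\pm)\,d\sigma^\mp_{ij}$. For $G=G^{1/2}$, this and the last equation of (3.5) give
$$G_{ij}\mathfrak k-\mathfrak kG_{ij}=t\,dz_{ij}=t\,(G_{ij}z_j-z_iG_{ij}).$$
Thus $\Gamma^{1/2}_{ij}(\mathfrak k-tz_j)=\mathfrak k-tz_i$, so $\mathfrak k(t):=T(\mathfrak k-tz)$ is a constant vector. It depends linearly on $\mathfrak k$ and satisfies
$$(\mathfrak k(t),\sigma(t))=(\mathfrak k,\sigma),\qquad(\mathfrak k(t),\mathfrak k(t))=(\mathfrak k,\mathfrak k)-2t\,w(u,v).\tag{4.1}$$

By the first equation, the real plane $U(t):=\langle\mathfrak q(t),\mathfrak p(t)\rangle$ pairs non-degenerately with every $f_i(t)$. The same equation shows that $\sigma^\pm(t)$ lie in the different complexes $\mathfrak k^\pm(t)$, which span this plane.

Unless $U(t)$ is totally null, it has an orthogonal basis $(\tilde{\mathfrak q},\tilde{\mathfrak p})$ with $\tilde{\mathfrak p}$ non-null. Then (2.1) determines a space form projection $(\tilde{\mathfrak f},\tilde{\mathfrak t})$ of $f(t)$ that satisfies condition (ii) of Thm 2.3. Up to scale, $\tilde{\mathfrak f}$ is the constant combination of $\sigma^\pm(t)$ orthogonal to $\tilde{\mathfrak p}$.

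We check that $\tilde{\mathfrak f}$ can be chosen regular, a point left implicit in [5]. Consider a face of any Ω-net.

- The cyclically oriented edges of $\sigma^-$ sum to zero, both with weights $1$ and with the non-constant weights $\rho$. So the face is planar for every member of $N$.
- Adjacent edges of $\sigma^-$ are independent, since three pairwise non-orthogonal null vectors have non-zero Gram determinant.
- If $A(\sigma^-,\sigma^-)$ vanished, duality would give $\delta\sigma^+_{ik}=c\,\delta\sigma^-_{ik}$ for some $c$. Expanding along $ijk$ and $ilk$ would then give $\rho=c$ on all four edges, which is excluded.

So the face areas and the squared lengths of edges and diagonals are countably many quadratic forms on $N$, none of which vanishes at $\sigma^-$. Each vanishes on at most two lines of $N$. Applied to $f(t)$, this shows that all but countably many directions $\tilde{\mathfrak p}$ give a regular $\tilde{\mathfrak f}$.

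Finally, by the second equation of (4.1), $U(t)$ is totally null exactly when
$$(\mathfrak q,\mathfrak q)=2t\gamma,\qquad t\beta=0,\qquad(\mathfrak p,\mathfrak p)=2t\alpha.$$
Since $(\mathfrak p,\mathfrak p)\ne0$, these equations determine $t$ and force $\beta=0$, so that $K=-\gamma/\alpha$. We obtain [5, Thm 4.1], with the exceptional case made explicit:

**4.1 Thm & Def.** *Each Calapso transform $f(t)$ of a non-tubular linear Weingarten net projects to a non-tubular linear Weingarten net, a Lawson transform, unless $\mathfrak k^\pm(t)$ span a contact element. This exception occurs for at most one $t$, and only for intrinsically flat nets, that is, when $(\mathfrak p,\mathfrak p)K+(\mathfrak q,\mathfrak q)\equiv0$.*

**4.2 Example.** For constant $H$ take $\sigma^-=\mathfrak f$ and $\sigma^+=\mathfrak t+H\mathfrak f$, so that $w=Hu^2+uv$. Then (4.1) reads
$$(\mathfrak p(t),\mathfrak p(t))=(\mathfrak p,\mathfrak p),\quad(\mathfrak p(t),\mathfrak q(t))=-t,\quad(\mathfrak q(t),\mathfrak q(t))=(\mathfrak q,\mathfrak q)-2tH.$$
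With $c:=t/(\mathfrak p,\mathfrak p)$, choose $\tilde{\mathfrak p}=\mathfrak p(t)$ and $\tilde{\mathfrak q}=\mathfrak q(t)+c\,\mathfrak p(t)$. The projection consists of the regular net $\tilde{\mathfrak f}=\sigma^-(t)$ and $\tilde{\mathfrak t}=T(\mathfrak t-c\,\mathfrak f)$.

As $\sigma^+(t)=\tilde{\mathfrak t}+(H+c)\tilde{\mathfrak f}$ is dual to $\tilde{\mathfrak f}$, the new net has constant mean curvature $\tilde H=H+c$. Moreover,
$$(\mathfrak p,\mathfrak p)\tilde H^2+(\tilde{\mathfrak q},\tilde{\mathfrak q})=(\mathfrak p,\mathfrak p)H^2+(\mathfrak q,\mathfrak q).$$
Since $\tilde{\mathfrak f}=T^-\mathfrak f$ is the Calapso transform of the isothermic net $\mathfrak f$, this is the Lawson correspondence of [6, Sect 5], cf [5, Example 4.2].
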